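\documentclass[11pt,envcountsect,envcountsame]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,times}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\TE}{\textsc{Two-Extremes}}

\title{A Complete Characterization of Deterministic Mechanisms\\ with a Bounded Approximation Ratio for 2-Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study deterministic strategyproof mechanisms without money that place two facilities for $n$ agents, each of whom pays her distance to the nearer facility. Fotakis and Tzamos proved that on the line, for $n\ge5$, such a mechanism can have a bounded approximation ratio only if it has a dictator or is \TE, which selects the leftmost and the rightmost location. Their theorem does not say which mechanisms with a dictator occur.

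Our main result is a necessary and sufficient characterization, for every $n\ge3$. For $n\ge4$, the mechanisms other than \TE\ are exactly the \emph{price mechanisms}, where the agents on the two sides of the dictator compete for the second facility. For each location of the dictator, the prices are generated by two arbitrary functions within a constant factor of the maximum norm. For $n=3$, there is one more family.

We also show that the dichotomy between \TE\ and dictatorship needs no approximation ratio. It holds for all $n\ge4$, which is the full range, as soon as the social cost tends to zero when the agents converge to two points. On the circle, the same condition forces a dictator for all $n\ge3$. It follows that \TE\ is the only deterministic strategyproof mechanism on the line with a ratio below $n-1$, and that the best deterministic ratio on the circle is exactly $n-1$.
\end{abstract}

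\section{Introduction}

In a \emph{2-Facility Location game}, $n$ agents report their locations, and a mechanism uses the reports to place two facilities. The cost of an agent is the distance from her true location to the nearer facility, and the \emph{social cost} is the sum of these costs. Payments are not allowed. The mechanism should be \emph{strategyproof}, so that a false report never helps an agent, and its social cost should be comparable to the optimum. Following Fotakis and Tzamos \cite{FT14}, we call a deterministic strategyproof mechanism with a bounded approximation ratio \emph{nice}. In this paper we determine all nice mechanisms on the line.

\smallskip\noindent{\bf Previous Work.}
For one facility on the line, Moulin \cite{Moul80} showed that the strategyproof mechanisms are the generalized median voter schemes. For two facilities, Procaccia and Tennenholtz \cite{PT09} showed that \TE\ is group strategyproof and has ratio $n-2$. Lu, Sun, Wang, and Zhu \cite{LSWZ10} proved a lower bound of $(n-1)/2$ for deterministic mechanisms, and gave a deterministic strategyproof mechanism with ratio $n-1$ on the circle. That mechanism has a \emph{dictator}, an agent who always receives a facility at her location. Its version for the line is called \textsc{Dictatorial} in \cite{FT14}, and also has ratio $n-1$.

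The main theorem of Fotakis and Tzamos \cite{FT14} states that for $n\ge5$, a nice mechanism on the line is \TE\ or has a unique dictator. They also showed that for $n=3$ there are nice mechanisms with only a partial dictator. Their theorems do not cover $n=4$. Lu, Luo, and Zhang \cite{LLZ24} took up the problem of describing the nice mechanisms with a dictator. They proved, for $n\ge5$, that the second facility is never strictly between the extreme agents, unless it coincides with the first. They also constructed three new classes of such mechanisms, and left a complete characterization open.

\smallskip\noindent{\bf Motivation and Contribution.}
Moulin's theorem provides a list of all strategyproof mechanisms for one facility. For two facilities, the results above provide necessary conditions and examples. Our main result, Theorem~\ref{thm:main}, is the list of all nice mechanisms, for every $n\ge3$.

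Its main entries are the \emph{price mechanisms}. One facility goes to the dictator. Each coalition of other agents faces a price on each side of the dictator, which depends only on the reports from outside the coalition. The price is the least distance from the dictator at which the coalition can have the second facility. A coalition \emph{bids} if all its members prefer a facility at that distance to the dictator's facility. If there are bids, the facility is placed at the lowest price of a bidding coalition or at the extreme agent on that side, whichever is farther. The two sides must never bid together, and we solve this constraint explicitly (Proposition~\ref{prop:free}). One consequence is that for $n\ge4$, every nice mechanism is group strategyproof.

On the way, we strengthen the dichotomy of \cite{FT14} in two respects (Theorem~\ref{thm:dichotomy}). It holds for all $n\ge4$, and the bounded ratio can be replaced by a qualitative condition: the social cost tends to zero whenever the agents converge to at most two points. The range cannot be extended to $n=3$, and the condition cannot be weakened to plain unanimity. We deduce that every deterministic strategyproof mechanism other than \TE\ has ratio at least $n-1$, and that \TE\ is the only continuous unanimous strategyproof mechanism.

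The new idea in the proof of the dichotomy is to examine instances where all agents are near a single point $t$. We show that the possibility of giving a facility to a middle agent is both an open and a closed property of $t$. Thus it holds everywhere or nowhere. This argument never sends an agent to infinity, and so it also applies to the circle. There it shows that a dictator is unavoidable, and that the mechanism of \cite{LSWZ10} is optimal (Theorem~\ref{thm:circle}).

The proofs are self-contained, but several tools come from earlier work. Image sets go back to \cite{BP90}, and were used for coalitions in \cite{LSWZ10}. From \cite{FT14} we take the idea of a threshold for two nearby agents, the transfer of agents between the two outer coalitions (Lemma~\ref{l:transfer}), and the reduction of general instances to instances with three locations (Section~\ref{s:all}). The first inequality of Lemma~\ref{l:outside} is, for $n\ge5$, the result of \cite{LLZ24}.

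\smallskip\noindent{\bf Other Related Work.}
In Social Choice, Miyagawa \cite{Miy01} and Heo \cite{Heo13} characterized classes of rules for two facilities under arbitrary single-peaked preferences. Their axioms include replacement-domination in the first case, and continuity and a ``users only'' condition in the second. The prices in our mechanisms decrease as a coalition grows, in the manner of the cross-monotonic cost shares of Moulin and Shenker \cite{MS01}. Qin, Fang, and Liu \cite{QFL26} give approximation bounds for the related problem of adding one facility to a prelocated one. With randomization, a constant ratio is possible for two facilities \cite{LSWZ10}; see \cite{MP26} for recent progress.

\section{Notation, Definitions, and Preliminaries}
\label{s:prelim}

Agents and facilities lie on the real line, except in Section~\ref{s:circle}. All mechanisms are deterministic.

\smallskip\noindent{\bf Instances and Mechanisms.}
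The set of agents is $N$, with $|N|=n\ge3$, and a \emph{coalition} is a nonempty subset of $N$. An \emph{instance} is a vector $\vec x\in\reals^N$, and $\vec x_{-S}$ is its restriction to the agents outside $S$. A mechanism $F$ maps each instance to a set $F(\vec x)$ of one or two points. The cost of agent $i$ is $\dist(x_i,F(\vec x))$, and she is \emph{covered} if this cost is zero. A \emph{dictator} is an agent who is covered in every instance. The mechanism has \emph{ratio} $\rho\ge1$ if its social cost is always at most $\rho$ times the least social cost achievable with two facilities.

A mechanism is \emph{strategyproof} if no agent can lower her cost by changing her report. It is \emph{group strategyproof} if no coalition can strictly lower the cost of all its members by changing their reports. It is \emph{nice} if it is strategyproof and has a finite ratio.

\smallskip\noindent{\bf Robust Unanimity.}
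A mechanism is \emph{unanimous} if all agents are covered in every instance with at most two distinct locations. It is \emph{robustly unanimous} if its social cost tends to zero along every sequence of instances that converges to such an instance. A strategyproof and robustly unanimous mechanism is called \emph{weakly nice}.

Constant sequences show that robust unanimity implies unanimity. In turn, it follows from a finite ratio, and also from unanimity together with continuity of the facility locations. We use it in the following form.
\begin{quote}
(RU)\ \ Let $a\ne t$ and $\eta>0$. If every agent is sufficiently close to $a$ or to $t$, and at least one is close to $a$, then there is a facility within $\eta$ of $a$. In particular, at most one facility is close to $t$, and two agents at different points close to $t$ are not both covered.
\end{quote}

When all agents report the same point, a unanimous mechanism has a spare facility. Its position affects neither the costs nor strategyproofness, because an agent who can bring about such an instance is covered when she is truthful. We adopt the convention that both facilities are then at the common point.

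\smallskip\noindent{\bf Image Sets.}
Fix the reports outside a coalition $S$. The \emph{image set} $I_S$ is the union of the outcomes of $F$ over all reports of the members of $S$. A \emph{hole} is a connected component of its complement. We say that $S$ reports $y$, or is at $y$, if all its members report $y$.

\smallskip\noindent{\bf Reflection.}
Reflecting the line preserves all the properties above. So every statement has a \emph{mirror} version, with left and right exchanged.

\subsection{Two Basic Properties}

The first property is standard (see \cite{LSWZ10}), and we use it without further reference.

\begin{proposition}\label{prop:image}
Let $F$ be strategyproof.
\begin{enumerate}
\item[(a)] If $w\in F(\vec x)$ and some agents move to $w$, then there is still a facility at $w$.
\item[(b)] A coalition $S$ at $y$ has cost $\dist(y,I_S)$ per member, and $I_S$ is closed.
\item[(c)] If $S$ reports a point in a hole of $I_S$, sufficiently close to an endpoint $e$ of the hole, then there is a facility at $e$.
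\end{enumerate}
\end{proposition}

\begin{proof}
When one agent moves to a point $y$, the distance from $y$ to the outcome does not increase. Otherwise, an agent whose true location is $y$ would gain by moving back. Moving agents one at a time proves (a) and the formula in (b). By this formula, $S$ is covered at every point of the closure of $I_S$, so $I_S$ is closed. In (c), $e$ is the unique point of $I_S$ nearest to the report.
\qed\end{proof}

The second property concerns two coalitions that have to share a facility whenever they are close to each other.

\begin{proposition}\label{prop:threshold}
Let $F$ be strategyproof, let $j$ and $k$ be disjoint coalitions, and fix all other reports. Write $F(y,z)$ for the outcome when $j$ is at $y$ and $k$ is at $z$. Let $J$ be an open interval such that for every $t\in J$:
\begin{enumerate}
\item[(i)] $t\in F(t,t)$, and
\item[(ii)] there is an interval $W_t=(t-\delta,t+\delta)\subseteq J$ such that for all $y\le z$ in $W_t$, at most one point of $F(y,z)$ lies in $(t-3\delta,t+3\delta)$.
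\end{enumerate}
Let $p$ be the infimum of the points $z\in J$ such that $k$ is uncovered at $(y,z)$ for some $y<z$ in $J$, with $p=\sup J$ if there are none. Then $j$ is covered at $(y,z)$ whenever $p<y<z$ and $y,z\in J$. Moreover, if $p\in J$, then $p\in F(y,z)$ whenever $y<p<z$ and $y,z\in W_p$.
\end{proposition}

\begin{proof}
Let $W=W_t$, and let $y\le z$ be in $W$. By (i), each coalition can obtain a facility at the location of the other, so both have cost at most $z-y<2\delta$. By (ii), they use the same facility $f(y,z)$. It lies in $[y,z]$, and it is the only facility in $W$. We first show that
\begin{equation}\label{eq:local}
\text{if $f(s,z_0)=s$ for some $s<z_0$ in $W$, then $f(y,z)=y$ for all $s\le y\le z$ in $W$.}
\end{equation}
With $j$ at $s$, the image set of $k$ has a hole with left endpoint $s$. If this hole ended at a point $r>s$ of $W$, then for small $\eps$ we would have $f(s,r-\eps)=r\notin[s,r-\eps]$. Hence the hole contains all points of $W$ to the right of $s$, and $f(s,z)=s$ for all $z\ge s$ in $W$. With $k$ at such a point $z$, the image set of $j$ contains $s$ and $z$. If it had a hole between them, with left endpoint $l$, then $f(l+\eps,z)=l\notin[l+\eps,z]$. So it contains $[s,z]$, which proves (\ref{eq:local}).

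Let $B$ be the set of $s\in J$ such that $s\in F(s,z)$ for all $z>s$ sufficiently close to $s$. By (\ref{eq:local}), if $s\in B\cap W_t$, then all points of $W_t$ to the right of $s$ are in $B$. It follows that if $s\in B$, then all points of $J$ to the right of $s$ are in $B$. Indeed, otherwise $t=\sup\{t':[s,t']\subseteq B\}$ would lie in $J$, and $W_t$ would let us extend the interval beyond $t$.

Suppose that $k$ is uncovered at $(y,z)$, with $y<z$ in $J$. By (i), the hole containing $z$ has a left endpoint $l\in[y,z)$. For all small $\eps$ we have $l\in F(y,l+\eps)$, and hence $l\in F(l,l+\eps)$. So $l\in B$. Therefore $B$ contains all points of $J$ to the right of $p$.

Now suppose that $j$ is uncovered at $(y,z)$, with $p<y<z$. The hole containing $y$ has a right endpoint $r\in(y,z]$. For small $\eps$ we have $r\in F(r-\eps,z)$, and hence $f(r-\eps,r)=r$. But $r-\eps\in B$, so (\ref{eq:local}), applied in $W_r$, gives $f(r-\eps,r)=r-\eps$. This contradiction proves the first assertion.

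Finally, let $y<p<z$ be in $W_p$. The image set of $k$ contains $(y,p)$, by the definition of $p$, and that of $j$ contains $(p,z)$. Both are closed, so both contain $p$. The first fact gives $f(y,z)\ge p$, and the second gives $f(y,z)\le p$.
\qed\end{proof}

\section{The Characterization: Statements and Outline}
\label{s:outline}

We start with the mechanisms that appear in the main theorem. Fix an agent $d$, and let $M=N\setminus\{d\}$. We describe the other agents by their relative locations $u_i=x_i-x_d$. For $u\in\reals^M$, let $\|u\|=\max_i|u_i|$; the empty vector has norm $0$.

\smallskip\noindent{\bf Prices and Bids.}
Let $C\ge1$, and let $h^+,h^-:\reals^M\to\reals$ be any functions with
\begin{equation}\label{eq:norm}
 \|u\|/C\ \le\ h^\pm(u)\ \le\ C\|u\|\qquad\text{for all }u .
\end{equation}
The right and left \emph{prices} of a coalition $S\subseteq M$ are
\[ \pi^\pm_S(u)=\inf\{h^\pm(w): w_{-S}=u_{-S}\}. \]
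They depend only on $u_{-S}$, lie between $\|u_{-S}\|/C$ and $C\|u_{-S}\|$, and do not increase when $S$ grows. The coalition $S$ \emph{bids right} at $u$ if $u_i>\pi^+_S(u)/2$ for all $i\in S$. It \emph{bids left} at $u$ if $-u_i>\pi^-_S(u)/2$ for all $i\in S$. The functions $h^+$ and $h^-$ are \emph{compatible} if there is no $u$ at which one coalition bids right and another bids left.

\begin{definition}\label{def:price}
A \emph{price rule} with constant $C$ is a function $g:\reals^M\to\reals$, with $g(0)=0$, obtained as follows from compatible functions $h^+,h^-$ satisfying (\ref{eq:norm}).
\begin{enumerate}
\item If some coalition bids right at $u$, then
$g(u)=\max\{\max_i u_i,\ \min_S\pi^+_S(u)\}$, where $S$ ranges over the coalitions that bid right.
\item If some coalition bids left at $u$, then
$-g(u)=\max\{\max_i (-u_i),\ \min_S\pi^-_S(u)\}$, where $S$ ranges over the coalitions that bid left.
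\item If there is no bid at $u$, then $g(u)$ is any number such that $g(u)=0$, or $g(u)\ge\max_i\pi^+_{\{i\}}(u)$, or $-g(u)\ge\max_i\pi^-_{\{i\}}(u)$.
\end{enumerate}
A \emph{price mechanism} is given by an agent $d$ and a price rule $g_a$ for each $a\in\reals$, all with the same constant. Its outcome is $\{x_d,\ x_d+g_{x_d}(u)\}$.

For $n=3$, a \emph{hybrid mechanism} is given by a naming $i,d,k$ of the agents and a price mechanism with dictator $d$. It follows the price mechanism if $x_i<x_d<x_k$, and \TE\ otherwise.
\end{definition}

\begin{theorem}\label{thm:main}
For $n\ge4$, a mechanism is nice if and only if it is \TE\ or a price mechanism. For $n=3$, a mechanism is nice if and only if it is \TE, a price mechanism, or a hybrid mechanism.
\end{theorem}

For example, take $h^+(u)=h^-(u)=2\|u\|$. A coalition on one side of the dictator bids exactly when all its members are farther from the dictator than all other agents. Let $D_l$ and $D_r$ be the distances from the dictator to the leftmost and the rightmost agent. If $D_r>D_l$, then $g(u)=\max\{D_r,2D_l\}$, and symmetrically if $D_l>D_r$. This is \textsc{Dictatorial}. The \textsc{Combined} mechanism of \cite{FT14} is the corresponding hybrid.

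Compatibility is the only condition that links $h^+$ and $h^-$, and it amounts to a pointwise lower bound on $h^-$. Given $h^+$, let $H(u)$ be the supremum of $2\min_{i\in T}|w_i|$ over all coalitions $T\subseteq M$ and vectors $w$ such that $w_{-T}=u_{-T}$, $w_i<0$ for all $i\in T$, and some coalition bids right at $w$. If there is no such pair, let $H(u)=0$.

\begin{proposition}\label{prop:free}
If $h^+$ satisfies (\ref{eq:norm}), then $H(u)\le4C\|u\|$ for all $u$. A function $h^-\ge0$ is compatible with $h^+$ if and only if $h^-\ge H$.
\end{proposition}

\begin{proof}
Let $T$ and $w$ be as in the definition of $H(u)$, and let $S$ bid right at $w$. Then $S$ and $T$ are disjoint. For $i\in S$ and $j\in T$, we get
$\|u\|\ge w_i>\pi^+_S(w)/2\ge|w_j|/(2C)$, which proves the bound.

Compatibility means that $\pi^-_T(w)\ge2\min_{i\in T}|w_i|$ whenever some coalition bids right at $w$ and $w$ is negative on $T$. Since $\pi^-_T(w)$ is the infimum of $h^-(u)$ over all $u$ with $u_{-T}=w_{-T}$, this is the condition $h^-\ge H$.
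\qed\end{proof}

Thus the compatible pairs are exactly the pairs $(h^+,\max\{H,h\})$, where $h^+$ and $h$ are \emph{arbitrary} functions within a constant factor of the norm.

\TE\ is group strategyproof \cite{PT09}, and Lemma~\ref{l:sufficient} shows that price mechanisms are too. Hence:

\begin{corollary}
For $n\ge4$, every nice mechanism is group strategyproof.
\end{corollary}

The first half of the proof of Theorem~\ref{thm:main} finds the dictator. It does not need a bounded ratio.

\begin{theorem}\label{thm:dichotomy}
Let $F$ be a weakly nice mechanism other than \TE. If $n\ge4$, then $F$ has a unique dictator. If $n=3$, the agents can be named $i,d,k$ so that $d$ is covered in every instance, except possibly when $x_k<x_d<x_i$.
\end{theorem}

Hybrid mechanisms show that the exception for $n=3$ is needed. Also, robust unanimity cannot be replaced by unanimity. The left-peaks rule of \cite{Miy01}, which selects the two leftmost distinct locations, is unanimous and has no dictator. It is strategyproof, since an uncovered agent cannot obtain a facility to the right of the second location.

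\begin{corollary}\label{cor:gap}
Let $n\ge3$. Every strategyproof mechanism other than \TE\ has ratio at least $n-1$. Moreover, \TE\ is the only unanimous strategyproof mechanism whose leftmost and rightmost facilities depend continuously on the reports.
\end{corollary}

\begin{proof}
For both statements, it suffices to consider a weakly nice $F$ other than \TE. By Theorem~\ref{thm:dichotomy}, there are agents $d$ and $k$ such that $d$ is covered whenever $d$ is at $0$, $k$ is at some $z>0$, and the other $n-2$ agents are at some $-v<0$. By (RU), we can fix $v$ so small that the image set of $k$ contains a positive point. By (RU) again, $k$ is uncovered for all small $z>0$. So her image set has a bounded hole $(0,r)$.

For $z\in(r/2,r)$, the outcome is $\{0,r\}$, and its social cost is $(n-2)v+r-z$. Facilities at $-v$ and $z$ have social cost $\min\{v,z\}$. Hence the ratio is at least $n-2+(r-z)/z$, which tends to $n-1$ as $z$ decreases to $r/2$.

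As $z$ ranges over $(0,r)$, the rightmost facility goes from $0$ to $r$ and never lies in the hole $(0,r)$. So it is not continuous.
\qed\end{proof}

The bound $n-1$ is attained by \textsc{Dictatorial} \cite{FT14,LLZ24}.

The core of Theorem~\ref{thm:dichotomy} is the case of three agents. An instance has \emph{order} $\sigma=(i,j,k)$ if $x_i<x_j<x_k$. We call $\sigma$ \emph{central} if the middle agent $j$ is covered in every instance of order $\sigma$. We call it \emph{locally extreme} if every point has a neighborhood $V$ such that $F(\vec x)=\{x_i,x_k\}$ for all instances of order $\sigma$ with locations in $V$.

\begin{theorem}\label{thm:three}
Let $F$ be a weakly nice mechanism for three agents, and let $\sigma=(i,j,k)$ be an order.
\begin{enumerate}
\item[(a)] The order $\sigma$ is central or locally extreme.
\item[(b)] If $k$ is uncovered in some instance of order $\sigma$, then $\sigma$ or $(j,i,k)$ is central. If $i$ is uncovered in some instance of order $\sigma$, then $\sigma$ or $(i,k,j)$ is central.
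\item[(c)] All central orders have the same middle agent.
\item[(d)] If $F$ is nice and $\sigma$ is not central, then $F(\vec x)=\{x_i,x_k\}$ for all instances of order $\sigma$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:three} in Section~\ref{s:three}. In Section~\ref{s:general} we apply it to three coalitions, shrink the middle coalition to one agent, and obtain Theorem~\ref{thm:dichotomy}. In Section~\ref{s:prices} we determine the second facility and complete the proof of Theorem~\ref{thm:main}.

\section{Mechanisms for 3 Agents: The Proof of Theorem~\ref{thm:three}}
\label{s:three}

In this section, $F$ is a weakly nice mechanism for three agents, and $\sigma=(i,j,k)$ is an arbitrary order. We write an instance of order $\sigma$ as $(x,y,z)$, where $x=x_i<y=x_j<z=x_k$.

\subsection{Thresholds}

Fix agent $i$ at $x$. By unanimity and (RU), Proposition~\ref{prop:threshold} applies to $j$ and $k$ with $J=(x,+\infty)$. Let $p_\sigma(x)\in[x,+\infty]$ be the resulting threshold. Fixing $k$ at $z$, the mirror version gives a threshold $q_\sigma(z)\in[-\infty,z]$. In every instance $(x,y,z)$ of order $\sigma$,
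\begin{align}
 k\text{ is uncovered}&\ \Longrightarrow\ p_\sigma(x)\le z, &
 y>p_\sigma(x)&\ \Longrightarrow\ j\text{ is covered},\label{eq:p}\\
 i\text{ is uncovered}&\ \Longrightarrow\ q_\sigma(z)\ge x, &
 y<q_\sigma(z)&\ \Longrightarrow\ j\text{ is covered}.\label{eq:q}
\end{align}

Let $Z_\sigma$ be the set of points $t$ such that $j$ is covered in instances of order $\sigma$ arbitrarily close to $(t,t,t)$. This set is closed, and it equals $\reals$ if $\sigma$ is central. The next two lemmas relate it to the thresholds.

\begin{lemma}\label{l:interior}
If $p_\sigma(x)=x$, then $x\in Z_\sigma$. If $x<p_\sigma(x)<+\infty$, then $p_\sigma(x)\in Z_{(j,i,k)}$.
\end{lemma}

\begin{proof}
The first statement follows from (\ref{eq:p}). For the second, let $p=p_\sigma(x)$. By Proposition~\ref{prop:threshold}, the instance $(x,y,z)$ has a facility at $p$ for all $y<p<z$ close to $p$. The facility stays when $i$ moves to $p$. This gives instances of order $(j,i,k)$, arbitrarily close to $(p,p,p)$, in which $i$ is covered.
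\qed\end{proof}

\begin{lemma}\label{l:spread}
If $t\in Z_\sigma$, then $p_\sigma(x)\le t$ for all $x<t$, and $q_\sigma(z)\ge t$ for all $z>t$.
\end{lemma}

\begin{proof}
Take instances $(x_m,y_m,z_m)\to(t,t,t)$ of order $\sigma$ in which $j$ is covered. In each of them, $i$ or $k$ is uncovered. The lemma is its own mirror version, so after passing to a subsequence we may assume that $k$ is always uncovered. Then $p_\sigma(x_m)\le z_m$. Choose $y'_m>z_m$ with $y'_m\to t$.

Fix $z>t$. For large $m$, agent $j$ is covered at $(x_m,y'_m,z)$ by (\ref{eq:p}), and so $i$ is uncovered there by (RU). Thus $q_\sigma(z)\ge x_m$ by (\ref{eq:q}), and in the limit $q_\sigma(z)\ge t$.

Now fix $x<t$, and let $y<t<z$ be close to $t$. Since $y<q_\sigma(z)$, agent $j$ is covered at $(x,y,z)$, and so $k$ is uncovered by (RU). Thus $p_\sigma(x)\le z$. Letting $z$ decrease to $t$ gives $p_\sigma(x)\le t$.
\qed\end{proof}

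\subsection{From One Point to the Whole Line}

We next show that different middle agents exclude each other. This is what makes $Z_\sigma$ open.

\begin{lemma}\label{l:exclude}
If $t\in Z_\sigma$, then $t\notin Z_{(i,k,j)}$ and $t\notin Z_{(j,i,k)}$. Moreover, neither $(j,k,i)$ nor $(k,i,j)$ is central.
\end{lemma}

\begin{proof}
By (RU), we can place $i$ at $x<t$ and $j$ at $y>t$ so close to $t$ that the image set of $k$ contains a point to the right of $y$. By Lemma~\ref{l:spread} and (\ref{eq:p}), agent $j$ is covered at $(x,y,z)$ for all $z>y$. Hence, by (RU), $k$ is uncovered when $z$ is slightly larger than $y$. So the image set of $k$ has a bounded hole $(y,r)$.

Place $k$ at $r-\eps$, for a small $\eps>0$. There is a facility at $r$, and it stays if either $j$ or $i$ moves to $r$. By (RU), $k$ is uncovered in both resulting instances.

The first instance has order $(i,k,j)$ and locations $x,r-\eps,r$. By (\ref{eq:p}), $p_{(i,k,j)}(x)\ge r-\eps>t$, so $t\notin Z_{(i,k,j)}$ by Lemma~\ref{l:spread}. The second instance has order $(j,k,i)$, so this order is not central. The other two assertions are the mirror versions of these.
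\qed\end{proof}

\begin{lemma}\label{l:clopen}
If $Z_\sigma\ne\emptyset$, then $\sigma$ is central.
\end{lemma}

\begin{proof}
Let $t\in Z_\sigma$. By Lemma~\ref{l:exclude}, the closed set $Z_{(j,i,k)}$ is disjoint from some interval $[t-\eta,t]$ with $\eta>0$. For $x\in[t-\eta,t)$, Lemma~\ref{l:spread} gives $p_\sigma(x)\in[x,t]$. By Lemma~\ref{l:interior}, we must have $p_\sigma(x)=x$, and hence $x\in Z_\sigma$. The mirror argument shows that $Z_\sigma$ contains all points slightly to the right of $t$.

Thus $Z_\sigma$ is open and closed, and so it is the whole line. By Lemma~\ref{l:spread}, $p_\sigma(x)=x$ for all $x$, and $\sigma$ is central by (\ref{eq:p}).
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:three}]
(a) Suppose that $\sigma$ is not central. Then $Z_\sigma=\emptyset$, so every point lies in an open interval $V$ such that $j$ is uncovered in all instances of order $\sigma$ within $V$. Suppose that $k$ is uncovered in such an instance $(x,y,z)$. Her hole has a left endpoint $l\in[y,z)$. Moving $k$ to $l+\eps$ and then $j$ to $l$ gives an instance of order $\sigma$ within $V$ in which $j$ is covered, a contradiction. So $k$ is covered, and by the mirror argument so is $i$.

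(b) If $k$ is uncovered at $(x,y,z)$, then $p_\sigma(x)$ is finite by (\ref{eq:p}). Lemmas~\ref{l:interior} and~\ref{l:clopen} show that $\sigma$ or $(j,i,k)$ is central. The second statement is the mirror version.

(c) If $\sigma$ is central, Lemma~\ref{l:exclude} rules out the four orders with a different middle agent.

(d) Suppose that $k$ is uncovered in an instance of order $\sigma$ with $i$ at $x$. Then $p_\sigma(x)$ is finite, and $(j,i,k)$ is central by (b). Fix $y>p_\sigma(x)$. As $z\to+\infty$, the optimal cost of $(x,y,z)$ stays bounded, so for large $z$ there is a facility to the right of $y$. The other facility is at $y$, by (\ref{eq:p}), so $i$ is uncovered. By (b), the order $(i,k,j)$ is central too, which contradicts (c). Hence $k$ is always covered, and by the mirror argument so is $i$.
\qed\end{proof}

\section{The Existence of a Dictator: The Proof of Theorem~\ref{thm:dichotomy}}
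\label{s:general}

Let $F$ be weakly nice, with $n\ge3$ agents. Given a partition of $N$ into three coalitions, we can let each coalition act as one agent. By Proposition~\ref{prop:image}(b), this defines a weakly nice mechanism for three agents, which is nice if $F$ is. We can therefore apply Theorem~\ref{thm:three}, and speak of central and locally extreme \emph{ordered partitions} $(P,Q,R)$ of $N$.

\subsection{Instances with 3 Locations}

The first lemma shrinks the middle coalition. It uses only four groups of agents, which is why the case $n=4$ needs no special treatment.

\begin{lemma}\label{l:singleton}
If some ordered partition is central, then there is a central partition of the form $(P,\{d\},R)$.
\end{lemma}

\begin{proof}
Let $(P,Q,R)$ be central with $|Q|$ minimum, and suppose that $Q$ splits into two coalitions $Q_1$ and $Q_2$. Then $(P,Q_1,Q_2\cup R)$ and $(P\cup Q_1,Q_2,R)$ are locally extreme. Choose $\delta>0$ such that, for both partitions, $F$ selects the two extremes whenever all locations are in $(-\delta,\delta)$. By (RU), there is an $\eta\in(0,\delta/4)$ such that
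\begin{equation}\label{eq:far}
\text{if $R$ is at $\delta/2$ and all other agents are in $[0,\eta)$, there is a facility to the right of $\eta$.}
\end{equation}

Fix $P$ at $0$ and $Q_1$ at $v=\eta/2$. Let $Q_2$ be at $y$ and $R$ at $z$, where $y\le z$ lie in $J=(v,\delta)$. We check the hypotheses of Proposition~\ref{prop:threshold} for $Q_2$ and $R$. If $y=z$, there is a facility at $y$, by the choice of $\delta$ for $(P,Q_1,Q_2\cup R)$. This is (i). Next, $P$ can obtain a facility at $v$ by reporting $v$. This follows from unanimity if $y=z$, and from the choice of $\delta$ for $(P\cup Q_1,Q_2,R)$ if $y<z$. Hence there is always a facility in $[-v,v]$, which gives (ii).

Let $v<y<z$ be very close to $v$. By (RU), one facility is within $v/2$ of $0$. Since $(P,Q,R)$ is central, $Q_1$ can obtain a facility at $y$ by reporting $y$. So the other facility is within $y-v$ of $v$. Neither facility is at $z$, and $R$ is uncovered. Therefore the threshold of Proposition~\ref{prop:threshold} equals $v$, and $Q_2$ is covered for all $y<z$ in $J$.

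Now take $y\in(v,\eta)$ and $z=\delta/2$. One facility is at $y$ and the other is in $[-v,v]$. This contradicts (\ref{eq:far}).
\qed\end{proof}

\begin{lemma}\label{l:transfer}
If $n\ge4$ and $(P,\{d\},R)$ is central, then every ordered partition with $d$ in the middle coalition is central.
\end{lemma}

\begin{proof}
Let $|P|\ge2$ and $i\in P$, and suppose that $(P\setminus\{i\},\{d\},R\cup\{i\})$ is not central. Then $F$ selects the two extremes for this partition within some open interval $V$. Place $P$, $d$, and $R$ at points $x<y<z$ of $V$, with $y$ very close to $x$. Since $d$ is covered, $P$ is uncovered by (RU). But agent $i$ obtains a facility at $x$ by reporting $z$, which contradicts strategyproofness.

So the partition stays central when one agent is transferred from $P$ to $R$, provided that $P$ stays nonempty. The same holds for transfers from $R$ to $P$. Since $|N\setminus\{d\}|\ge3$, any two nonempty proper subsets of $N\setminus\{d\}$ are connected, through such subsets, by adding and removing single elements. Hence all partitions $(P',\{d\},R')$ are central. Finally, moving further agents to the location of $d$ preserves the facility there.
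\qed\end{proof}

\subsection{General Instances}
\label{s:all}

\begin{lemma}\label{l:dictator}
If agent $d$ is covered in every instance with three distinct locations, then she is the unique dictator.
\end{lemma}

\begin{proof}
Suppose that $d$ is uncovered in some instance $\vec x$. Her image set is nonempty, so her hole has a finite endpoint $e$. By unanimity, there is an agent $k\ne d$ with $x_k\ne e$. Move $d$ to a point of the hole very close to $e$, and then move all agents except $d$ and $k$ to $e$. The resulting instance has three locations and a facility at $e$. It also has a facility at the location of $d$, which contradicts (RU). Two dictators would contradict (RU) as well, when they are close to each other and all other agents are at one other point.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:dichotomy}]
Suppose first that some partition is central, and let $d$ be given by Lemma~\ref{l:singleton}. Consider an instance with three locations. Its three coalitions have a central order with $d$ in the middle, by Lemma~\ref{l:singleton} if $n=3$, and by Lemma~\ref{l:transfer} if $n\ge4$. If $d$ were at an extreme location and uncovered, Theorem~\ref{thm:three}(b) would give a central order with $d$ in an outer coalition, contrary to Theorem~\ref{thm:three}(c). So $d$ is covered when she is at an extreme location. This proves the assertion for $n=3$, where we name the agents so that $(i,d,k)$ is central. For $n\ge4$, Lemma~\ref{l:transfer} shows that $d$ is also covered when she is at the middle location, and Lemma~\ref{l:dictator} applies.

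Suppose now that no partition is central. We show that $F$ is \TE. By Theorem~\ref{thm:three}(b), both extremes are covered in every instance with three locations. Consequently, no instance has a facility $w$ strictly between its extremes. Otherwise, we could keep one leftmost and one rightmost agent, move all others to $w$, and obtain three facilities.

We prove that the extremes are covered by induction on the number of distinct locations. For at most two locations, this is unanimity. Otherwise, let $S$ be the set of agents at the largest location $z$, and let $b$ be the second largest location. By the induction hypothesis, $b\in I_S$. If $S$ is uncovered, its hole has a left endpoint $l\in[b,z)$. When $S$ reports $l+\eps$, the facility at $l$ is strictly between the extremes, a contradiction. The smallest location is treated in the same way.
\qed\end{proof}

\section{The Location of the Second Facility: The Proof of Theorem~\ref{thm:main}}
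\label{s:prices}

\subsection{Price Mechanisms Are Nice}

\begin{lemma}\label{l:sufficient}
A price mechanism with constant $C$ is group strategyproof and has ratio at most $(2C+2)(n-1)$. It agrees with \TE\ whenever the dictator is at an extreme location.
\end{lemma}

\begin{proof}
The dictator has cost zero and cannot gain. So we fix her location, take it as the origin, and let $g$ be the corresponding price rule.

Suppose that a coalition $T\subseteq M$ changes the reports from $u$ to $w$, and that all its members gain. Their original costs are at most $|u_i|$, so they all strictly prefer $t=g(w)$ to the origin. By symmetry, assume that $t>0$. Then $u_i>t/2$ for all $i\in T$. We claim that $t\ge\max_i w_i$, and that some coalition bids right at $u$ with a price of at most $t$.

If there is a bid at $w$, it is a right bid. Then $t\ge\max_iw_i$, and some $S$ bids right at $w$ with $\pi^+_S(w)\le t$. We have $\pi^+_{S\cup T}(u)=\pi^+_{S\cup T}(w)\le\pi^+_S(w)\le t$. The members of $T$ have $u_i>t/2$, and those of $S\setminus T$ have $u_i=w_i>\pi_S^+(w)/2$. So $S\cup T$ bids right at $u$. If there is no bid at $w$, then $w_i\le\pi^+_{\{i\}}(w)/2\le t/2$ for all $i$. Also, $\pi^+_T(u)=\pi^+_T(w)\le\pi^+_{\{i\}}(w)\le t$ for $i\in T$, so $T$ bids right at $u$. This proves the claim.

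If $\max_iu_i>t$, the claim gives $g(u)=\max_iu_i$. This maximum is attained by a member of $T$, since all other agents have $u_i=w_i\le t$. That member had cost zero. If $\max_iu_i\le t$, the claim gives $u_i\le g(u)\le t$ for all $i$, so nobody prefers $t$ to $g(u)$. Both cases are contradictions.

For the ratio, let $\gamma$ be the optimal social cost, and let $S=\{i:|u_i|>2\gamma\}$. In an optimal solution, every agent is within $\gamma$ of a facility. No member of $S$ uses the same facility as the dictator, so the members of $S$ are within $2\gamma$ of each other. In particular, they are on the same side of the origin, say the right. If $S$ is empty or has a member with $u_i\le2C\gamma$, then all agents are within $(2C+2)\gamma$ of the dictator. Otherwise, $\pi^+_S(u)\le2C\gamma<u_i$ for all $i\in S$. Then $S$ bids right, $g(u)=\max_iu_i$, and every agent has cost at most $2\gamma$.

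Finally, if $u\ge0$ and $u\ne0$, the coalition $\{i:u_i>0\}$ bids right with price zero, so $g(u)=\max_iu_i$. The case $u\le0$ is symmetric.
\qed\end{proof}

\subsection{Nice Mechanisms with a Dictator Are Price Mechanisms}

Let $F$ be a nice mechanism for $n\ge3$ agents, with ratio $\rho$ and dictator $d$. Fix the location of $d$, take it as the origin, and write the outcome as $\{0,g(u)\}$. We show that $g$ is a price rule with constant $C=2\rho n$. The prices are the quantities
\[ A_S(u)=\inf\{g(w): w_{-S}=u_{-S},\ g(w)>0\} \]
and their mirror versions.

\begin{lemma}\label{l:outside}
If $g(u)>0$, then $g(u)\ge\max_iu_i$ and $g(u)\ge\|u\|/\rho$.
\end{lemma}

\begin{proof}
Let $t=g(u)$ and $k\in M$. Move the coalition $Q=M\setminus\{k\}$ to $t$. The outcome is still $\{0,t\}$. The partition $(Q,\{d\},\{k\})$ is central, so $(\{d\},Q,\{k\})$ is not, by Theorem~\ref{thm:three}(c). If $u_k>t$, Theorem~\ref{thm:three}(d) would give the outcome $\{0,u_k\}$. Hence $u_k\le t$. If $u_k<0$, the social cost is $|u_k|$, while facilities at $u_k$ and $t$ have social cost at most $t$. Hence $|u_k|\le\rho t$.
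\qed\end{proof}

\begin{lemma}\label{l:ray}
For every coalition $S\subseteq M$ and every $u$, we have $A_S(u)\le C\|u_{-S}\|$. The nonnegative part of the image set of $S$ is $\{0\}\cup[A_S(u),+\infty)$.
\end{lemma}

\begin{proof}
Let $D=\|u_{-S}\|$, and let $S$ report a point $s>\rho nD$. The optimal cost is at most $nD$, so there is a facility within $\rho nD$ of $s$. It is positive, and so $A_S(u)\le s+\rho nD$. Letting $s$ decrease to $\rho nD$ proves the bound.

If the image set had a hole with a left endpoint $l>0$, the report $l+\eps$ would give $g=l$, contrary to Lemma~\ref{l:outside}. Since the image set is closed, the second assertion follows.
\qed\end{proof}

The next lemma shows that once all members of a coalition accept its price, the outcome is determined, even if they are at different locations.

\begin{lemma}\label{l:formula}
If $u_i>A_S(u)/2$ for all $i\in S$, then $g(u)=\max\{\max_iu_i,\ A_S(u)\}$.
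\end{lemma}

\begin{proof}
We use induction on $|S|$. Let $j$ be a leftmost member of $S$, and let $t=\max\{u_j,A_S(u)\}$. By Lemma~\ref{l:ray}, $t$ is the unique point of the image set of $S$ nearest to $u_j$. So when all of $S$ reports $u_j$, the second facility is at $t$. If $S=\{j\}$, this means that $g(u)=t$, and $t\ge\max_iu_i$ by Lemma~\ref{l:outside}.

Otherwise, let $T=S\setminus\{j\}$. The coalition $T$ obtains $t$ by reporting $u_j$, so $A_T(u)\le t$. Conversely, $A_T(u)\ge A_S(u)$ by definition, and $A_T(u)\ge u_j$ by Lemma~\ref{l:outside}. Hence $A_T(u)=t$. All $i\in T$ satisfy $u_i\ge u_j>t/2$. By the induction hypothesis, $g(u)=\max\{\max_iu_i,\ t\}$, which is the required value.
\qed\end{proof}

\begin{lemma}\label{l:necessary}
For $n\ge3$, every nice mechanism with a dictator is a price mechanism.
\end{lemma}

\begin{proof}
Let $h^+(u)=\min\{g(u),C\|u\|\}$ if $g(u)>0$, and $h^+(u)=C\|u\|$ otherwise. Define $h^-$ in the same way from $-g$. By Lemma~\ref{l:outside} and its mirror version, these functions satisfy (\ref{eq:norm}). By Lemma~\ref{l:ray},
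\[ \pi^+_S(u)=\min\{A_S(u),\ C\|u_{-S}\|\}=A_S(u). \]
Lemma~\ref{l:formula} now gives the first case of Definition~\ref{def:price}, and its mirror version gives the second. A right bid forces $g(u)>0$ and a left bid forces $g(u)<0$, so $h^+$ and $h^-$ are compatible. If $g(u)>0$, then $g(u)\ge A_{\{i\}}(u)$ for all $i$, by definition, and similarly if $g(u)<0$. This gives the third case. The constant $C$ does not depend on the location of the dictator.
\qed\end{proof}

\subsection{Completing the Proof}

\begin{proof}[of Theorem~\ref{thm:main}]
\TE\ is nice \cite{PT09}, and price mechanisms are nice by Lemma~\ref{l:sufficient}. For $n\ge4$, there are no other nice mechanisms, by Theorem~\ref{thm:dichotomy} and Lemma~\ref{l:necessary}. It remains to consider $n=3$.

Let $F$ be a hybrid mechanism that follows the price mechanism $G$ when $x_i<x_d<x_k$. Its ratio is finite. Recall that $G$ agrees with \TE\ when $d$ is at an extreme location. If $x_i<x_k$, then $F$ agrees with $G$ for all reports of $d$, and otherwise it agrees with \TE\ for all reports of $d$. The same holds for agent $i$, with the condition $x_d<x_k$, and for agent $k$, with the condition $x_i<x_d$. So $F$ is strategyproof.

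Conversely, let $F$ be nice. By unanimity and Theorem~\ref{thm:three}(d), it agrees with \TE\ outside the central orders. If there is no central order, it is \TE. If there are two, they have the same middle agent. She is then a dictator, and Lemma~\ref{l:necessary} applies.

Suppose that $(i,d,k)$ is the only central order. List the reports in the sequence $i,d,k$, and let
\[ G(x,y,z)=F(\min\{x,z\},\ y,\ \max\{x,z\}). \]
Then $G$ has a finite ratio, and $d$ is a dictator for $G$. If $y\le z$, then $G(x,y,z)=F(x,y,z)$ for all $x$: this holds by definition when $x\le z$, and both sides are the two extremes when $x>z$. Similarly, if $y>z$, then $G(x,y,z)=F(z,y,x)$ for all $x$. In both cases, the strategyproofness of $F$ shows that $i$ cannot gain under $G$. Since $G$ is symmetric in $x$ and $z$, neither can $k$. So $G$ is a price mechanism, by Lemma~\ref{l:necessary}. As $F=G$ when $x<y<z$, the mechanism $F$ is a hybrid.
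\qed\end{proof}

\section{Dictatorship and the Optimal Ratio on the Circle}
\label{s:circle}

We now let the agents and the facilities lie on a circle, with distances measured along the shorter arc. The definitions of nice and weakly nice mechanisms are unchanged.

\begin{theorem}\label{thm:circle}
For $n\ge3$, every weakly nice mechanism on the circle has a unique dictator. The best ratio of a deterministic strategyproof mechanism on the circle is exactly $n-1$.
\end{theorem}

\begin{proof}
Orient the circle, and call the positive direction ``right''. We say that an instance with three locations has order $(i,j,k)$ if, going right from $i$, we meet $j$ before $k$. An instance thus has three orders, one for each choice of the middle agent. Central orders are defined as before. In the definitions of $Z_\sigma$ and of locally extreme orders, which concern short arcs, we use the linear order of the arc.

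We first check that Theorem~\ref{thm:three}(a)--(c) remains valid. Proposition~\ref{prop:image} and (RU) hold as stated, and holes are now open arcs. Proposition~\ref{prop:threshold} holds when $J$ is any open arc, including the circle minus a point, ordered from left to right. Indeed, its proof uses only this order, Proposition~\ref{prop:image}, and distances within the intervals in (ii), which may be taken short. So $p_\sigma(x)$ is defined by taking $J$ to be the circle minus $x$, whose two ends play the roles of $x$ and $+\infty$. The threshold $q_\sigma(z)$ is defined likewise. Then (\ref{eq:p}), (\ref{eq:q}), and Lemma~\ref{l:interior} follow as before.

Lemma~\ref{l:spread} is needed only for $x$ and $z$ in a short arc around $t$, and then its proof stays in that arc. So does the proof of Lemma~\ref{l:exclude}, because (RU) provides a point of the image set of $k$ inside the arc. Since the circle is connected, Lemma~\ref{l:clopen} follows, and so do parts (a)--(c) of Theorem~\ref{thm:three}. Lemmas~\ref{l:singleton}, \ref{l:transfer}, and~\ref{l:dictator} also keep their proofs: apart from Proposition~\ref{prop:image} and (RU), they use only part (a) and instances in a short arc.

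In any instance with three locations, some coalition is uncovered, and it is last in one of the three orders of the instance. By part (b), there is a central partition. Let $d$ be given by Lemma~\ref{l:singleton}. As on the line, the three coalitions of any instance with three locations have a central order with $d$ in the middle. If $d$ were uncovered in that instance, we could apply (b) to the order in which her coalition is last. This would give a central order with her coalition last, contrary to (c). By Lemma~\ref{l:dictator}, $d$ is the unique dictator.

The lower bound of $n-1$ now follows from the instances in the proof of Corollary~\ref{cor:gap}. By (RU), $r$ is small when $v$ is small, so these instances and their facilities lie in a short arc, where distances are as on the line. The matching upper bound is the deterministic strategyproof mechanism with ratio $n-1$ of \cite{LSWZ10}.
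\qed\end{proof}

\section{Discussion and Open Problems}

Theorem~\ref{thm:main} lists all nice mechanisms on the line. Three related classes remain to be described. First, Theorem~\ref{thm:dichotomy} finds the dictator of a weakly nice mechanism, but our description of the second facility uses the bounded ratio. Second, on the circle we determine the dictator and the optimal ratio, but not the second facility. Third, under plain unanimity the dichotomy fails, as the left-peaks rule shows, and it would be interesting to know what replaces it.

\end{document}
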